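\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{sub}[equation]{}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Ainf}{A_{\operatorname{inf}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\rem}{rem}

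\title[Breuil--M\'ezard identities in small weight]{A short proof of the Breuil--M\'ezard identities for two-dimensional crystalline representations of small weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short local proof of Bartlett's Breuil--M\'ezard identities for two-dimensional crystalline representations of small weight, in the larger range recently obtained by Pham and Yin. The identities between local models come from the Clebsch--Gordan rule, realised by modifying a lattice along an eigenline of a connection. Two applications of the contraction mapping principle then identify the crystalline locus in a family of Breuil--Kisin modules with a pull-back of the local model.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Overview}
Fix an odd prime $p$ and a finite extension $K/\mathbb{Q}_p$, with ramification degree $e$ and residue field $k$ of degree $f$. A regular Hodge type is a collection $\mu=(a_\kappa,b_\kappa)$ of integers $a_\kappa>b_\kappa$, indexed by the embeddings $\kappa:K\to\ov{\mathbb{Q}}_p$. It determines two objects in characteristic $p$. One is the special fibre $\ov{\mathcal{X}}{}^\mu$ of the crystalline locus of type $\mu$ in the rank two Emerton--Gee stack. The other is the representation
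$$
V(\mu)=\bigotimes_\kappa\big({\det}^{b_\kappa}\otimes\Sym^{a_\kappa-b_\kappa-1}k^2\big)\otimes_{k,\kappa}\ov{\F}_p
$$
of $\GL_2(k)$. According to the Breuil--M\'ezard conjecture \cite{BM02,EG23}, the cycle $[\ov{\mathcal{X}}{}^\mu]$ is a linear function of the class of $V(\mu)$ in the Grothendieck group. Three results for ramified $K$ and small $\mu$ form the background to this paper.
\begin{enumerate}
\item Bartlett \cite[Theorem 1.3]{Bar24} proved the expected identity when the gaps $a_\kappa-b_\kappa$ above each embedding of $k$ add up to at most $p$. He bounds the cycle from above using local models and the integral $p$-adic Hodge theory of \cite{GLS15}. The bound from below needs automorphy lifting \cite{GK14} and potential diagonalisability \cite{BarPD}.
\item In \cite{Bar23} he extended the upper bound to split reductive groups.
\item Pham and Yin \cite{PY26} proved equality for a large class of reductive groups, by local methods and under the weaker hypothesis \eqref{bound} below. They use equivariant localisation in Borel--Moore homology, the integrality of Kisin's monodromy operator, a new classification of lattices in crystalline representations, and an inductive construction of a local model modulo $p$.
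\end{enumerate}
Our purpose is to give a short proof in dimension two.

\subsection*{Main result}
We write $i$ for an embedding $k\to\ov{\F}_p$, and $\kappa\mid i$ if $\kappa$ induces $i$. Choose one $\kappa_i\mid i$ for each $i$. Every irreducible $\ov{\F}_p$-representation $\lambda$ of $\GL_2(k)$ is isomorphic to $V(\widetilde\lambda)$ for a Hodge type $\widetilde\lambda$ which has gaps at most $p$ and equals $(1,0)$ away from the $\kappa_i$. The cycle $[\ov{\mathcal{X}}{}^{\widetilde\lambda}]$ does not depend on the choice of this $\widetilde\lambda$ (see \ref{twist}). Let $m(\lambda,\mu)$ be the multiplicity of $\lambda$ in $V(\mu)$.

\begin{theorem}\label{A}
Let $\mu$ be a regular Hodge type with
\begin{equation}\label{bound}
\sum_{\kappa\mid i}(a_\kappa-b_\kappa)\leq e+p-1\qquad\text{for all $i$.}
\end{equation}
If $e>1$, assume that at least one of these inequalities is strict. Then
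$$
[\ov{\mathcal{X}}{}^{\mu}]=\sum_\lambda m(\lambda,\mu)\,[\ov{\mathcal{X}}{}^{\widetilde\lambda}],
$$
and the same identity holds between the special fibres of the crystalline framed deformation rings of any two-dimensional mod $p$ representation of $G_K$.
\end{theorem}

The hypothesis holds whenever the sums in \eqref{bound} are at most $p$, so this contains Bartlett's theorem.\footnote{The restatement in \S14 of the arXiv version of \cite{Bar24} has $a_\kappa-b_\kappa-1$ in place of $a_\kappa-b_\kappa$. We read this as a misprint, since the proof given there starts from the bound of Theorem 1.3 of that paper. We claim nothing outside the range of Theorem~\ref{A}.} The statement is the case $\GL_2$ of \cite[Theorem 1.1]{PY26}, together with a tautology when $e=1$. Our contribution is the proof.

From $p$-adic Hodge theory we quote only foundational results, valid in all weights. These are Kisin's description of crystalline representations (Theorem~\ref{kisin}), a divisibility property of the Galois action (Theorem~\ref{gls}), and the existence of crystalline deformation rings and of a moduli scheme of Breuil--Kisin modules above them (\ref{twist} and \ref{resolution}). We never need to determine the irreducible components of any of the cycles.

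\subsection*{Method}
We keep the local models $M_\mu$ of \cite{Bar24}, which are degenerations of $(\mathbb{P}^1)^{ef}$ inside a space of lattices. As there, we pass to Galois representations through a resolution in the style of \cite{Kis09}. Let $E(u)$ be the Eisenstein polynomial of a uniformiser of $K$.

\subsubsection*{Part 1: Identities between local models}
The lattices in $M_\mu$ are stable under $E\frac{d}{du}$. Modifying them along an eigenline of this operator, at the root of $E$ indexed by $\kappa$, acts on the classes $[M_\mu]$ as tensoring with the $\kappa$-th standard representation acts on characters. Modulo $p$ the roots collide, and the operation remembers only $\kappa|_k$. This gives the identities up to rational equivalence, and a dimension count makes them identities of cycles.

Specialising a relation and then appealing to dimension is also the strategy of \cite{PY26}, following \cite{FLH}. Here the Clebsch--Gordan recursion replaces their equivariant localisation. Chains of lattices stable under a monodromy operator appear, for a different purpose, in \cite{BLHL26}.

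\subsubsection*{Part 2: From local models to Breuil--Kisin modules}
Following \cite{LLHLM23}, we view Kisin's monodromy condition as a perturbation of stability under $E\frac{d}{du}$. To solve Kisin's equation one must divide by the determinant of Frobenius. We divide with remainder and discard the remainder. Under our bound the resulting equation is a contraction, so it has an integral solution over a whole family of modules, crystalline or not. A second contraction trivialises the associated connection to the required order, by a matrix congruent to $1$ modulo the uniformiser of the coefficients. After this change of basis the crystalline points are exactly the points mapping to $M_\mu$. The argument gives the upper and lower bounds at once, and needs no prior knowledge of the integrality of monodromy.

\subsubsection*{Part 3: From Breuil--Kisin modules to Galois representations}
A valuation estimate from \cite[\S11]{Bar24} shows that modulo $p$ the module determines the $G_K$-action. The same estimate shows that the $G_{K_\infty}$-stable lattices which occur are $G_K$-stable, a fact first proved in \cite[Proposition 1.6]{PY26}. The identities can then be pushed forward to the deformation ring.

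\section{Notation}

\begin{sub}
Let $\cO$ be the ring of integers in a finite extension of $\mathbb{Q}_p$ containing all conjugates of $K$, with uniformiser $\varpi$ and residue field $\F$. The special fibre of an $\cO$-scheme $X$ is written $\ov X$. The letter $\cO'$ always denotes the ring of integers in a finite extension of $\cO[\frac1p]$. All our constructions commute with replacing $\cO$ by $\cO'$. We write $\Mat$ for $2\times 2$ matrices.

Fix a uniformiser $\pi\in K$, with minimal polynomial $E\in W(k)[u]$, and a compatible system of $p$-power roots of $\pi$, generating $K_\infty$. Put $\pi_\kappa=\kappa(\pi)$. For an $\cO$-algebra $A$ set
$$
\fP_A=(W(k)\otimes_{\Z_p}A)[u]=\prod_iA[u],\qquad \fS_A=\prod_iA[[u]].
$$
The Frobenius is $\varphi(x)_i=x_{i+1}(u^p)$, where $i+1$ is the composite of $i$ with the $p$-th power map. Degrees, powers and divisions are taken componentwise, so that a degree is a tuple $n=(n_i)$. For $\kappa\mid i$ let $E_\kappa\in\fP_\cO$ have $i$-th component $u-\pi_\kappa$ and other components $1$. Then $E=\prod_\kappa E_\kappa$, and $E_\kappa$ modulo $\varpi$ depends only on $i$.
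\end{sub}

\begin{sub}
Call a Hodge type $\nu=(a_\kappa,b_\kappa)$ \emph{positive} if $a_\kappa>b_\kappa\geq0$ for all $\kappa$. Its \emph{degree} is that of
$$
P_\nu=\prod_\kappa E_\kappa^{a_\kappa+b_\kappa},
$$
a polynomial divisible by $E$. A degree $n$ is \emph{small} if $n_i\leq e+p-1$ for all $i$, with strict inequality for some $i$.

Let $s_\kappa,d_\kappa$ be the trace and determinant on the $\kappa$-th factor of $\prod_\kappa\GL_2$. Let $\chi_\nu$ be the character of the external tensor product of the representations $\det^{b_\kappa}\otimes\Sym^{a_\kappa-b_\kappa-1}$. The $\chi_\nu$ with $\nu$ positive form a $\Z$-basis of the polynomial ring $\Lambda=\Z[s_\kappa,d_\kappa]_\kappa$. The Clebsch--Gordan rule reads
\begin{equation}\label{CG}
s_\kappa\chi_\nu=\chi_{\nu+(1,0)_\kappa}+\chi_{\nu+(0,1)_\kappa},\qquad d_\kappa\chi_\nu=\chi_{\nu+(1,1)_\kappa}.
\end{equation}
Here and below, a term indexed by a non-regular type is zero. Restriction to the diagonal subgroup $\prod_i\GL_2$ is the map $\res:\Lambda\to\Z[s_i,d_i]_i$ with $s_\kappa\mapsto s_i$ and $d_\kappa\mapsto d_i$ for $\kappa\mid i$.
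\end{sub}

\begin{sub}\label{twist}
For a continuous $\ov\rho:G_K\to\GL_2(\F)$ let $R=R_{\ov\rho}$ be the framed deformation ring over $\cO$. Let $R^\nu$ be its reduced $\cO$-flat quotient whose $\cO'$-points are the crystalline lifts of type $\nu$. This quotient exists and is equidimensional \cite[3.3.8]{Kis08}. The cyclotomic character has weight $-1$.

Let $\chi_{\rm LT}:G_K\to\cO_K^\times$ be a Lubin--Tate character. For integers $c_\kappa$, the character $\psi=\prod_\kappa(\kappa\circ\chi_{\rm LT})^{-c_\kappa}$ is crystalline, and twisting by it adds $(c_\kappa,c_\kappa)$ to Hodge types. The resulting isomorphism $R_{\ov\rho}/\varpi\cong R_{\ov\rho\otimes\ov\psi}/\varpi$ depends only on $\ov\psi$, hence only on the character $\prod_\kappa(\kappa|_k)^{c_\kappa}$ of $k^\times$. It follows that $R^{\widetilde\lambda}/\varpi$ depends only on $\lambda$. It also follows that in proving Theorem~\ref{A} we may assume that all $b_\kappa=0$.
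\end{sub}

\section{Cycles}

\begin{sub}\label{cycles}
The cycle $[Y]$ of a closed subscheme $Y$ of a Noetherian scheme is the sum of its irreducible components, weighted by the lengths of $Y$ at their generic points. Pull-back along a flat morphism $\Psi$ satisfies $\Psi^*[Y]=[\Psi^{-1}Y]$, and is injective if $\Psi$ is surjective.

Let $Y$ be the spectrum of a reduced, equidimensional, $\cO$-flat complete local Noetherian ring. Suppose that $Y'$ is $\cO$-flat and that $Y'\to Y$ is projective and an isomorphism after inverting $p$. Then $[\ov{Y'}]$ pushes forward to $[\ov Y]$. Indeed, each cycle is the sum over the irreducible components of the divisor of $\varpi$, and proper birational push-forward preserves principal divisors \cite[02RT]{Stacks}.
\end{sub}

\begin{sub}\label{sp}
For a projective $\cO$-scheme $X$ there is a specialisation map of Chow groups
$$
\CH_m(X[\tfrac1p])\to\CH_m(\ov X),
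$$
sending a subvariety to the special fibre of its closure. It commutes with proper push-forward and flat pull-back \cite[\S20.3]{Ful}. A section $s$ of a line bundle on $X$, with zero scheme $H$, defines on each fibre an intersection map $s^!$ from $m$-cycle classes on $X$ to $(m-1)$-cycle classes on $H$. The section is allowed to vanish on components \cite[\S2.3]{Ful}. Specialisation commutes with $s^!$, because it is given by intersection with $\varpi=0$ and intersections with divisors commute \cite[\S\S2.4, 20.1]{Ful}.
\end{sub}

\section{Local models}

\begin{sub}
Let $\Gr_n$ be the quasi-projective Quot scheme over $\cO$ whose $A$-points are the submodules $L\subset\fP_A^2$ such that the $i$-th component of $\fP_A^2/L$ is $A$-projective of rank $n_i$. Such an $L$ is $\fP_A$-projective of rank two. Put $\partial=E\frac{d}{du}$, and define the closed subscheme $\Gr_n^\partial\subset\Gr_n$ by the conditions
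$$
E^n\fP_A^2\subset L,\qquad \partial L\subset L.
$$
It is projective, being closed in a grassmannian of submodules of $(\fP_A/E^n)^2$.

Let $\nu$ be positive of degree $n$. If $p$ is invertible in $A$, a tuple of lines $\ell_\kappa\subset A^2$ determines the lattice
$$
L=\bigcap_\kappa\big(E_\kappa^{b_\kappa}\fP_A\,\ell_\kappa+E_\kappa^{a_\kappa}\fP_A^2\big),
$$
from which the lines can be recovered. This gives a closed immersion $(\mathbb{P}^1)^{ef}\to\Gr^\partial_n[\frac1p]$. We write $F_\nu$ for its image and $M_\nu\subset\Gr_n^\partial$ for the closure of $F_\nu$, which is reduced and $\cO$-flat. These are the local models of \cite[\S4]{Bar24}.

A point $L$ of $\Gr_n$ over a field $F$ of characteristic zero has \emph{position} $\nu$ if $\fP_F^2/L\cong\bigoplus_\kappa(\fP_F/E_\kappa^{a_\kappa}\oplus\fP_F/E_\kappa^{b_\kappa})$.
\end{sub}

\begin{lemma}\label{points}
Such an $L$ lies in $F_\nu$ if and only if it has position $\nu$ and $\partial L\subset L$.
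\end{lemma}
\begin{proof}
Complete at $z=u-\pi_\kappa$. As $E$ has simple roots, $\partial$ is a unit multiple of $z\frac{d}{dz}$. A lattice in $F[[z]]^2$ is stable under $z\frac{d}{dz}$ exactly when it is generated by homogeneous vectors. If its elementary divisors are $z^{a_\kappa},z^{b_\kappa}$, this means that it has a basis $z^{b_\kappa}v_1,z^{a_\kappa}v_2$ with $v_1,v_2$ a basis of $F^2$.
\end{proof}

The next lemma is the easy rank two case of a computation in \cite[\S7]{Bar24}.

\begin{lemma}\label{dim}
If $n$ is small then $\dim\ov{\Gr}{}^\partial_n\leq ef$.
\end{lemma}
\begin{proof}
The scheme is a product over $i$. After possibly exchanging the coordinates, an $\ov\F_p$-point of the $i$-th factor has a basis $u^c(1,\gamma)$, $u^c(0,u^r)$, where $2c+r=n_i$ and $\gamma$ is a polynomial of degree $<r$. Stability under $u^e\frac{d}{du}$ forces $u^e\gamma'\equiv0$ modulo $u^r$. Since $r-e\leq p-1$, the coefficients of $u,\dots,u^{r-e}$ in $\gamma$ vanish. At most $e$ coefficients remain.
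\end{proof}

\begin{proposition}\label{identity}
Let $n$ be small, and let $c_\nu$ be integers indexed by the positive types of degree $n$. If $\res(\sum c_\nu\chi_\nu)=0$ then $\sum c_\nu[\ov M_\nu]=0$ as a cycle.
\end{proposition}
\begin{proof}
For the moment let $n$ be arbitrary, and fix $\kappa\mid i$. On $\Gr_n^\partial$ the operator $\partial$ induces a linear endomorphism of the rank two vector bundle $\mathcal{V}=L/E_\kappa L$. Let $w:W\to\Gr_n^\partial$ be the $\mathbb{P}^1$-bundle of lines $\ell\subset\mathcal{V}$. The composite
$$
s:\ell\xrightarrow{\ \partial\ }\mathcal{V}\to\mathcal{V}/\ell
$$
is a section of a line bundle on $W$. On its zero scheme $H$, the preimage of $\ell$ in $L$ is $\partial$-stable. This defines a proper map $q:H\to\Gr^\partial_{n'}$, where $n'$ is obtained by adding $1$ to $n_i$. Set $S_\kappa=q_*s^!w^*$, and let $D_\kappa$ be push-forward along $L\mapsto E_\kappa L$. These operators act on the direct sum over all $n$ of the groups $\CH_{ef}$, on either fibre, and commute with specialisation by \ref{sp}. On the special fibre they depend only on $i$, because $E_\kappa$ modulo $\varpi$ does.

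On the generic fibre we claim that
\begin{equation}\label{pieri}
S_\kappa[F_\nu]=[F_{\nu+(1,0)_\kappa}]+[F_{\nu+(0,1)_\kappa}],\qquad D_\kappa[F_\nu]=[F_{\nu+(1,1)_\kappa}].
\end{equation}
The second formula is clear. For the first write $(a,b)=(a_\kappa,b_\kappa)$ and $z=u-\pi_\kappa$. Locally on $F_\nu$, the completion of $L$ at $z=0$ has a basis $z^bv_1,z^av_2$, with $v_1,v_2$ independent of $z$ and $v_1$ spanning $\ell_\kappa$. In this basis $\partial$ acts on $\mathcal V$ by $E'(\pi_\kappa)\operatorname{diag}(b,a)$, whose eigenvalues are distinct. Over $F_\nu$ the scheme $H$ is therefore the disjoint union of two sections of $w$. On them $q$ produces the lattices with local bases
$$
z^bv_1,\ z^{a+1}v_2\qquad\text{and}\qquad z^{b+1}v_1,\ z^av_2.
$$
The first section maps isomorphically onto $F_{\nu+(1,0)_\kappa}$. If $a>b+1$, the second maps isomorphically onto $F_{\nu+(0,1)_\kappa}$. If $a=b+1$, then $q$ forgets $\ell_\kappa$ on the second section, which pushes forward to zero. This proves \eqref{pieri}.

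Define an additive map
$$
\operatorname{cl}:\Lambda\to\bigoplus_n\CH_{ef}(\ov{\Gr}{}^\partial_n),\qquad\chi_\nu\mapsto[\ov M_\nu].
$$
Comparing the specialisation of \eqref{pieri} with \eqref{CG} gives $\operatorname{cl}(s_\kappa\chi)=S_\kappa\operatorname{cl}(\chi)$ and $\operatorname{cl}(d_\kappa\chi)=D_\kappa\operatorname{cl}(\chi)$ for all $\chi\in\Lambda$. Hence $\operatorname{cl}$ kills the ideal generated by the $s_\kappa-s_{\kappa'}$ and $d_\kappa-d_{\kappa'}$ with $\kappa|_k=\kappa'|_k$. This ideal is the kernel of $\res$. So $\sum c_\nu[\ov M_\nu]$ is rationally equivalent to zero on $\ov{\Gr}{}^\partial_n$. By Lemma~\ref{dim} this scheme has no subvariety of dimension $ef+1$, so the cycle is zero.
\end{proof}

\section{Breuil--Kisin modules}

\begin{sub}
Let $A$ be a complete local Noetherian $\cO$-algebra with finite residue field. By a \emph{$\varphi$-module of degree $n$} over $A$ we mean a free $\fS_A$-module $\fM$ of rank two with a $\varphi$-semilinear endomorphism, subject to the following condition. If $\beta$ is a basis, written as a column, and $\varphi(\beta)=C\beta$, then $\det C$ is a unit multiple of $u^n$ modulo $\mathfrak{m}_A$.

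By Weierstrass preparation, $\det C$ is then a unit times a distinguished polynomial of degree $n$. The cokernel of $C$ on column vectors is thus finite over $A$. It is flat because $C$ is injective modulo $\mathfrak m_A$. We obtain a point
$$
[C]=\fP_A^2\cap C\fS_A^2\in\Gr_n(A).
$$
We say that $\fM$ has \emph{height $\leq h$} if $E^h$ kills this cokernel. The $\varphi$-modules of finite height are the usual Breuil--Kisin modules. For $A=\cO'$ we say that $C$ has position $\nu$ if $[C]$ does over $\cO'[\frac1p]$. In that case $\det C$ is a unit times $P_\nu$.

Embed $W(k)[[u]]$ in $\Ainf=W(\cO_{\mathbb{C}_p^\flat})$ using the chosen roots of $\pi$. If $A$ is finite over $\cO$ then, by Fontaine's theory of \'etale $\varphi$-modules (see \cite[1.2.7]{Kis09}),
$$
T(\fM)=(\fM\otimes_{W(k)[[u]]}W(\mathbb{C}_p^\flat))^{\varphi=1}
$$
is a free $A$-module of rank two with an action of $G_{K_\infty}$. Its formation commutes with base change, and $T(\fM)\otimes_{\Z_p}W(\mathbb{C}_p^\flat)=\fM\otimes W(\mathbb{C}_p^\flat)$.

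A $\varphi$-module over $\cO'$ is \emph{crystalline of type $\nu$} if it has finite height and $T(\fM)[\frac1p]$ extends to a crystalline representation of $G_K$ of Hodge type $\nu$. Let $\cO^{\rm rig}$ be the ring of analytic functions on the open unit disc over $W(k)[\frac1p]$, and put $\Pi=\prod_{j\geq0}\varphi^j(E/E(0))\in\cO^{\rm rig}$.
\end{sub}

\begin{theorem}[Kisin]\label{kisin}
Let $\fM$ be a $\varphi$-module over $\cO'$ and let $\nu$ be positive. Then $\fM$ is crystalline of type $\nu$ if and only if $C$ has position $\nu$ and $\fM\otimes\cO^{\rm rig}$ carries an $\cO'$-linear derivation $N_\nabla$ over $-u\Pi\frac{d}{du}$ with
$$
N_\nabla\equiv0\bmod u,\qquad N_\nabla\varphi=\frac{pE}{E(0)}\varphi N_\nabla.
$$
The crystalline extension is then unique. On modules of finite height the functor $T$ is fully faithful.
\end{theorem}
\begin{proof}
See \cite[1.2.15, 1.3.8, 1.3.13, 2.1.5]{Kis06} for the criterion, and \cite[2.1.14, 2.1.12]{Kis06} for the last two assertions. Our normalisation of Hodge types is that of \cite[2.1.10]{Bar20}.
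\end{proof}

\begin{sub}\label{tate}
We only need the connection on the closed disc $|u|\leq|\pi|$. Let $\pi_0$ be one of the $\pi_\kappa$ and put $t=u/\pi_0$. For $A$ flat over $\cO$, let $A\langle t\rangle$ be the $p$-adic completion of $A[t]$ and set
$$
\cA_A=\prod_iA\langle t\rangle.
$$
This ring contains $\fS_A$ and is stable under $\varphi$. As $E$ is Eisenstein, $E\in\pi_0^e\cA_A$ and $\varphi(E)/p$ is a unit in $\cA_A$. Therefore
$$
\Theta(N):=u^{p-1}\frac{p}{\varphi(E)}\varphi(N)
$$
lies in $\pi_0^{p-1}\Mat(\cA_A)$ whenever $N\in\Mat(\cA_A)$.
\end{sub}

\begin{lemma}\label{criterion}
Let $\fM$ be a $\varphi$-module over $\cO'$ whose matrix $C$ has position $\nu$. Then $\fM$ is crystalline of type $\nu$ if and only if some $N\in\Mat(\cA_{\cO'}[\frac1p])$ satisfies
\begin{equation}\label{mono}
E\,(C'+\Theta(N)C)=CN,\qquad\text{where } C'=dC/du.
\end{equation}
\end{lemma}
\begin{proof}
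Write $N_\nabla(\beta)=uG\beta$. Theorem~\ref{kisin} asks for a matrix $G$, analytic on the open unit disc, with
$$
CG=\Pi C'+\frac{pE}{E(0)}u^{p-1}\varphi(G)C.
$$
Suppose a solution converges on $|u|\leq r$, where $|\pi|\leq r<1$. Then the right-hand side converges on $|u|\leq r^{1/p}$. So does $G$, because the zeros of $\det C$ lie in the smaller disc. Thus it is enough to ask for a solution over $\cA_{\cO'}[\frac1p]$. In this ring $\Pi/E$ is a unit, and the substitution $G=(\Pi/E)N$ gives \eqref{mono}.
\end{proof}

\section{Comparison with local models}

\begin{sub}\label{division}
Let $A$ be as in \ref{tate}, and let $P\in\cO[u]$ be monic of degree $m$ with roots among the $\pi_\kappa$. Then $\pi_0^{-m}P$ is a monic element of $\cO[t]$. Hence every $x\in A\langle t\rangle[\frac1p]$ is uniquely of the form $P\quo_P(x)+\rem_P(x)$ with $\rem_P(x)$ a polynomial of degree $<m$. These operations commute with base change, and
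\begin{equation}\label{estimate}
x\in\pi_0^{r}A\langle t\rangle\quad\Longrightarrow\quad\quo_P(x)\in\pi_0^{r-m}A\langle t\rangle,\quad\rem_P(x)\in\pi_0^{r-m+1}A[u].
\end{equation}
If $x\in A[[u]]$ then $\quo_P(x)\in A[[u]]$, by Weierstrass division.
\end{sub}

\begin{proposition}\label{gauge}
Let $B$ be a power series ring over $\cO$, and let $\fM$ be a $\varphi$-module over $B$ of small degree $n$, with matrix $C$. For each positive $\nu$ of degree $n$ there is a matrix $g\in1+\varpi\Mat(\fS_B)$ such that, for every point $y:B\to\cO'$,
$$
\fM_y\text{ is crystalline of type }\nu\quad\Longleftrightarrow\quad[g_yC_y]\in M_\nu(\cO').
$$
\end{proposition}
\begin{proof}
Put $P=P_\nu$ and $Q=P/E$. Let $C^\dagger\in\Mat(\fS_B)$ be the unit multiple of the adjugate of $C$ for which $C^\dagger C$ is a distinguished polynomial.

\emph{Step 1: the connection.} Consider the equation
\begin{equation}\label{fixed}
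N=\quo_P\big(C^\dagger E\,(C'+\Theta(N)C)\big),\qquad N\in\Mat(\cA_B).
\end{equation}
The term $\quo_P(C^\dagger EC')$ has entries in $\fS_B\subset\cA_B$. The rest of the right-hand side is a $B$-linear function of $N$. Its $i$-th component depends only on $N_{i+1}$, and is divisible by $\pi_0^{e+p-1-n_i}$ by \ref{tate} and \eqref{estimate}. As $n$ is small, this linear operator preserves $\Mat(\cA_B)$ and its $f$-th power is divisible by $\pi_0$. So \eqref{fixed} has a unique solution $N$. For the same reason, $N_y$ is the only solution in $\Mat(\cA_{\cO'}[\frac1p])$ of the equation specialised at $y$. Write $\Theta=\Theta(N)$.

\emph{Step 2: the change of basis.} Consider the equation
$$
g=1+\int_0^u\rem_Q(g\Theta)\,du,\qquad g\in\Mat(\fS_B).
$$
Each component of $Q$ has degree $n_i-e\leq p-1$, and $g\Theta\in\pi_0^{p-1}\Mat(\cA_B)$. By \eqref{estimate} the integrand lies in $\pi_0\Mat(\fP_B)$. It has degree at most $p-2$, so integration introduces no denominators. The right-hand side is therefore a $\varpi$-adic contraction, and its fixed point satisfies
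\begin{equation}\label{ode}
g\equiv1\bmod\varpi,\qquad E\,(g'-g\Theta)\in P\Mat(\cA_B[\tfrac1p]).
\end{equation}

\emph{Step 3: the equivalence.} Specialise at $y$, drop $y$ from the notation, and write $\cA=\cA_{\cO'}[\frac1p]$. As $g$ is invertible, both sides of the equivalence imply that $C$ has position $\nu$, so we assume this. Then $C^\dagger=PC^{-1}$. We claim that the following are equivalent.
\begin{enumerate}
\item $[gC]\in M_\nu(\cO')$.
\item $gC\cA^2$ is stable under $E\frac{d}{du}$.
\item $C\cA^2$ is stable under $E(\frac{d}{du}+\Theta)$.
\item $N$ satisfies \eqref{mono}.
\item $\fM$ is crystalline of type $\nu$.
\end{enumerate}
The equivalence of (1) and (2) is Lemma~\ref{points}, since $\cA/P=\fP_{\cO'}[\frac1p]/P$. For $v\in\cA^2$, \eqref{ode} gives
$$
E\,(gv)'-gE\,(v'+\Theta v)\in P\cA^2\subset gC\cA^2,
$$
so (2) and (3) are equivalent. Condition (3) says that $C^{-1}E(C'+\Theta C)$ has entries in $\cA$. If so, the division in \eqref{fixed} is exact and this matrix equals $N$, which is (4). The converse is clear. Finally, any solution of \eqref{mono} solves \eqref{fixed}, and so equals $N$. Hence (4) and (5) are equivalent by Lemma~\ref{criterion}.
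\end{proof}

\begin{sub}\label{functor}
We will apply this to a universal family. Put $h=e+p$, so that $h>n_i$ for small $n$. Fix a $\varphi$-module $\ov\fM$ over $\F$ of small degree $n$, a basis $\ov\beta$ with matrix $\ov C$, and a basis of $T(\ov\fM)$. For an Artinian local $\cO$-algebra $A$ with residue field $\F$, let $\mathcal{D}(A)$ be the set of isomorphism classes of triples consisting of
\begin{itemize}
\item a deformation $\fM$ of $\ov\fM$ to a $\varphi$-module over $A$, with no condition on the height;
\item a basis of $T(\fM)$ lifting the given one;
\item a basis $\beta$ of $\fM/u^h\fM$ lifting $\ov\beta$.
\end{itemize}
\end{sub}

\begin{lemma}\label{smooth}
The functor $\mathcal D$ is pro-represented by a power series ring $B$ over $\cO$. Let $C$ be the matrix of the universal module in a basis lifting both $\beta$ and $\ov\beta$. For any $g\in1+\varpi\Mat(\fS_B)$, the morphism $[gC]:\Spec B\to\Gr_n$ makes $B$ a power series ring over the completed local ring of $\Gr_n$ at $[\ov C]$.
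\end{lemma}
\begin{proof}
The triples have no automorphisms, because $T$ is faithful. Free modules and their bases glue along surjections of Artinian rings, so $\mathcal D$ commutes with the corresponding fibre products. It is formally smooth because matrices and bases lift.

A first order deformation has a matrix $\ov C+\varepsilon X$, and changing basis by $1+\varepsilon Y$ subtracts $\ov C(Y-\ov C{}^{-1}\varphi(Y)\ov C)$ from $X$. As $u^n\ov C{}^{-1}$ is integral, $Y\mapsto\ov C{}^{-1}\varphi(Y)\ov C$ is a $u$-adic contraction of $u^h\Mat(\fS_\F)$. So only $X$ modulo $u^{2h}$ matters, and $\mathcal D(\F[\varepsilon])$ is finite. Schlessinger's criterion gives the first assertion.

Since $B$ is a power series ring over $\cO$, the second assertion follows if the map on $\F[\varepsilon]$-points is surjective. On such points $g=1$. Every tangent vector at $[\ov C]$ has the form $[\ov C+\varepsilon X]$. Take the $\varphi$-module with matrix $\ov C+\varepsilon X$, its standard basis, and any lift of the basis of $T(\ov\fM)$. The pull-back of the universal basis differs from the standard one by a matrix $1+\varepsilon u^hY$. This change of basis preserves the column span of $\ov C+\varepsilon X$, because that span contains $\varepsilon u^h\fS_\F^2$. So our triple maps to the given tangent vector.
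\end{proof}

\section{Galois actions}

\begin{sub}
Let $\zeta\in\cO_{\mathbb{C}_p^\flat}$ be a generator of $\Z_p(1)$ and put $\xi=u([\zeta^{1/p}]-1)\in\Ainf$. Let $\fM$ be a $\varphi$-module over a finite $\cO$-algebra $A$, and suppose that the action of $G_{K_\infty}$ on $T(\fM)$ has been extended to $G_K$. Then $G_K$ acts semilinearly on $\fM\otimes W(\mathbb{C}_p^\flat)$, commuting with $\varphi$. If $\sigma(\beta)=X_\sigma\beta$, this commutation reads
\begin{equation}\label{commute}
\sigma(C)X_\sigma=\varphi(X_\sigma)C.
\end{equation}
We call the extension \emph{admissible} if $X_\sigma\in1+\xi\Mat(\Ainf\otimes_{\Z_p}A)$ for all $\sigma\in G_K$. This is independent of $\beta$, because $\sigma-1$ maps $W(k)[[u]]$ into $\xi\Ainf$.
\end{sub}

\begin{theorem}[Gee--Liu--Savitt]\label{gls}
A $G_K$-stable $\cO'$-lattice in a two-dimensional crystalline representation with weights in $[0,h]$ is $T(\fM)$ for some $\fM$ of height $\leq h$, and the action of $G_K$ is admissible.
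\end{theorem}
\begin{proof}
This form of the result of \cite{GLS14} is one direction of \cite[2.1.12]{Bar20}.
\end{proof}

\begin{proposition}\label{rigid}
Let $\ov\fM$ be a $\varphi$-module over $\F$ of small degree $n$.
\begin{enumerate}
\item Each of $\ov\fM$ and $\ov\fM\otimes_\F\F[\varepsilon]$ has at most one admissible action.
\item If $\fM$ is a crystalline $\varphi$-module over $\cO$ lifting $\ov\fM$, then $T(\fM)$ is $G_K$-stable and the action is admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
We first show that for $Y\in\Mat(\Ainf\otimes\F)$,
\begin{equation}\label{vanish}
\sigma(\ov C)\,\xi Y=\varphi(\xi Y)\,\ov C\quad\Longrightarrow\quad Y=0.
\end{equation}
The equation says that $Y=\xi^{p-1}\sigma(\ov C)^{-1}\varphi(Y)\ov C$. In $\cO_{\mathbb{C}_p^\flat}$ the elements $u$ and $\zeta^{1/p}-1$ have valuations $\frac1e$ and $\frac1{p-1}$, so $\xi^{p-1}$ is a unit multiple of $u^{e+p-1}$. Hence the $i$-th component of $\xi^{p-1}\sigma(\ov C)^{-1}$ is integral and divisible by $u^{e+p-1-n_i}$. Suppose that $u^j$ divides $Y$. Then $u^{j+1}$ divides $Y_i$ for an $i$ with $n_i<e+p-1$, and therefore also divides $Y_{i-1},Y_{i-2},\dots$. By induction $Y=0$.

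Part (1) follows by applying \eqref{vanish} to the difference of two solutions of \eqref{commute}, or to its two coordinates in the basis $1,\varepsilon$.

For (2), choose a $G_K$-stable lattice in $T(\fM)[\frac1p]$ and write it as $T(\fM_1)$ using Theorem~\ref{gls}. Full faithfulness gives $\fM_1[\frac1p]=\fM[\frac1p]$. In a basis of $\fM$ we therefore have $X_\sigma=1+\xi Y$ with $Y\in\Mat(\Ainf\otimes\cO)[\frac1p]$. Let $r\geq0$ be minimal such that $\varpi^rY$ is integral. If $r>0$, multiply \eqref{commute} by $\varpi^r$ and reduce modulo $\varpi$. Then \eqref{vanish} shows that $\varpi^rY\equiv0$, contradicting minimality. So $Y$ is integral. Thus $G_K$ preserves $\fM\otimes W(\mathbb{C}_p^\flat)$ and its $\varphi$-invariants $T(\fM)$, and acts admissibly.
\end{proof}

\section{Main result}

\begin{sub}\label{resolution}
Fix $\ov\rho$, with framed deformation ring $R$. By \cite[2.2.11, 2.2.14]{Bar20}, which adapt a construction of \cite{Kis08}, there is a projective $R$-scheme $\cL$ with the following properties.
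\begin{itemize}
\item Let $\rho$ be a lift of $\ov\rho$ to an Artinian local ring $A$ with finite residue field. The $A$-points of $\cL$ above $\rho$ are the $\varphi$-modules $\fM$ over $A$ of height $\leq h$, with an identification $T(\fM)=\rho|_{G_{K_\infty}}$ for which $\rho$ is admissible.
\item The morphism $\cL[\frac1p]\to\Spec R[\frac1p]$ is a closed immersion.
\end{itemize}
Let $\nu$ be positive of small degree. By Theorem~\ref{gls}, $\cL[\frac1p]$ contains all closed points of the reduced Jacobson scheme $\Spec R^\nu[\frac1p]$, and so contains this scheme. Let $\cL^\nu$ be its closure in $\cL$. It is reduced and $\cO$-flat. By \ref{cycles}, $[\ov\cL{}^\nu]$ pushes forward to $[\Spec R^\nu/\varpi]$.
\end{sub}

\begin{theorem}\label{B}
Let $n$ be small, and let $c_\nu$ be integers indexed by the positive types of degree $n$. If $\res(\sum c_\nu\chi_\nu)=0$ then $\sum c_\nu[\Spec R^\nu/\varpi]=0$.
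\end{theorem}
\begin{proof}
It suffices to show that $\sum c_\nu[\ov\cL{}^\nu]$ vanishes near each closed point $x$ of $\bigcup_\nu\cL^\nu$. After an unramified extension of $\cO$ we may assume that $x$ has residue field $\F$. It corresponds to a $\varphi$-module $\ov\fM$ for which $\ov\rho$ is admissible. By flatness $x$ lifts to an $\cO'$-point of some $\cL^\nu$, so $\ov\fM$ has degree $n$ by Theorem~\ref{kisin}. Choose a basis $\ov\beta$, and let $B$ and $C$ be as in Lemma~\ref{smooth}.

Let $R'$ be the power series ring over $\widehat{\cO}_{\cL,x}$ which classifies, in addition, a basis of $\fM/u^h\fM$ lifting $\ov\beta$. Forgetting the $G_K$-action, but keeping the framing, gives a homomorphism $B\to R'$. By Proposition~\ref{rigid}(1) the induced map on tangent spaces has trivial kernel. So $\Spec R'$ is a closed subscheme of $\Spec B$.

Let $Z^\nu\subset\Spec R'$ be the preimage of $\cL^\nu$, and let $g_\nu$ be the matrix given by Proposition~\ref{gauge}. We claim that
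\begin{equation}\label{model}
Z^\nu=[g_\nu C]^{-1}(M_\nu)
\end{equation}
as closed subschemes of $\Spec B$. Each side is either empty or the spectrum of a power series ring over a completed local ring of a reduced, excellent, $\cO$-flat scheme. For the right-hand side this is Lemma~\ref{smooth}. Both sides are therefore reduced and $\cO$-flat, and it is enough to compare their $\cO'$-points. Extending scalars, we may take $\cO'=\cO$.

By Proposition~\ref{gauge}, the points of the right-hand side are the $y$ for which $\fM_y$ is crystalline of type $\nu$. Points of $Z^\nu$ have this property. Conversely, for such a $y$, Proposition~\ref{rigid}(2) gives an admissible crystalline action $\rho_y$ on $T(\fM_y)=\cO^2$. Its reduction is admissible for $\ov\fM$, so equals $\ov\rho$ by Proposition~\ref{rigid}(1). Thus $y$ comes from a point of $\Spec R'$, which lies in $Z^\nu$ because $\rho_y$ has type $\nu$. This proves \eqref{model}.

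Since $g_\nu\equiv1$ modulo $\varpi$, the morphisms $[g_\nu C]$ all have the same special fibre $\Psi$, which is flat by Lemma~\ref{smooth}. Proposition~\ref{identity} now gives
$$
\sum_\nu c_\nu[\ov Z{}^\nu]=\Psi^*\Big(\sum_\nu c_\nu[\ov M_\nu]\Big)=0.
$$
As $R'$ is faithfully flat over $\cO_{\cL,x}$, the cycle $\sum c_\nu[\ov\cL{}^\nu]$ vanishes near $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
An identity between top-dimensional cycles on the Emerton--Gee stack can be checked on framed deformation rings \cite[\S8.3]{EG23}, so we consider these. If $e=1$ then $\lambda=V(\mu)$ is irreducible and we may take $\widetilde\lambda=\mu$, so there is nothing to prove. Suppose $e>1$. By \ref{twist} we may assume that all $b_\kappa=0$. Then $\mu$ is positive, and its degree $n$ is small by hypothesis.

By the Clebsch--Gordan rule, $\res(\chi_\mu)$ is a sum of characters of representations
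$$
\bigotimes_i{\det}^{c_i}\otimes\Sym^{r_i},\qquad c_i,r_i\geq0,\quad 2c_i+r_i=n_i-e.
$$
Each of these characters is $\res(\chi_\nu)$, for the type $\nu$ equal to $(c_i+r_i+1,c_i)$ at $\kappa_i$ and to $(1,0)$ elsewhere. This type is positive of degree $n$. Since $r_i\leq p-1$, the representations $\lambda=V(\nu)$ are irreducible and pairwise distinct, and we may take $\widetilde\lambda=\nu$. Identities of characters remain valid in the Grothendieck group of $\GL_2(k)$, so the coefficients in the sum are the multiplicities $m(\lambda,\mu)$. In other words
$$
\res\Big(\chi_\mu-\sum_\lambda m(\lambda,\mu)\chi_{\widetilde\lambda}\Big)=0,
$$
and Theorem~\ref{B} gives $[\Spec R^\mu/\varpi]=\sum_\lambda m(\lambda,\mu)[\Spec R^{\widetilde\lambda}/\varpi]$.
\end{proof}

\end{document}
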